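\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}

\title{Subgraph discrepancy and the entropy of neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an $n$-vertex graph $F$, let $t(F)$ be the largest $t$ such that every $\{\pm1\}$-coloring of $E(K_n)$ has a copy of $F$ whose colors sum to at least $t$ in absolute value. Christoph, Gishboliner and Krivelevich asked for an estimate of $t(F)$ for arbitrary $F$. We show that, up to a constant factor, the discrepancy of $F$ in a random nearly regular coloring equals an explicit multiscale entropy of the neighborhoods of $F$, and that no coloring with well-separated neighborhoods does better. This determines $t(F)$ up to a constant factor for every $F$, unless the cut norm of $F$ exceeds its trivial lower bound by a factor which is unbounded but $n^{o(1)}$. Some exception is to be expected: under the Small-Set Expansion Hypothesis, $t(F)$ is hard to approximate within any constant factor.

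We also solve the minimum degree problem of the same authors, with the sharp dependence on all parameters, and prove a stability theorem for regular graphs $F$.
\end{abstract}

\section{Introduction}

Discrepancy theory asks how evenly a ground set can be 2-colored with respect to a given family of subsets. In graph discrepancy, the ground set is the edge set of a host graph and the family consists of the copies of a guest graph. For an $n$-vertex graph $F$ and a coloring $f:E(K_n)\to\{\pm1\}$, let $\disc(F,f)$ be the maximum of $|\sum_{e\in E(F')}f(e)|$ over all copies $F'$ of $F$ in $K_n$, and put $t(F)=\min_f\disc(F,f)$. We allow isolated vertices, so non-spanning guests are included.

The subject goes back to the work of Erd\H{o}s and Spencer \cite{ES,ESbook} on cliques and of Erd\H{o}s, F\"uredi, Loebl and S\'os \cite{EFLS} on trees. Bollob\'as and Scott \cite{BS} treated arbitrary pairs of dense graphs, and spanning guests have recently received much attention; see, e.g., \cite{BCJP,BCPT,HLMP}. Christoph, Gishboliner and Krivelevich \cite{CGK} proved that if $\Delta(F)\le(1-\eps)n$, then $t(F)=\Omega(\eps n)$ when $F$ has no isolated vertices, and $t(F)=\Omega(\sqrt{\eps d}\,n)$ when $F$ is $d$-regular. They singled out the estimation of $t(F)$ for every $F$ as the general problem behind these results. They also asked about the effect of the minimum degree and about the structure of the extremal colorings.

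Bounds such as $n\sqrt d$ record one standard deviation per vertex, and often the truth is larger. For example, $k$-vertex sets have discrepancy of order $k^{3/2}\sqrt{\log(en/k)}$ when $k\geq\log n$ \cite{ESbook}, and logarithmic factors also appear for pairs of random graphs \cite{BS2,MNS}. In this paper we identify the parameter responsible for these factors in an arbitrary graph.

Let $F$ be a graph on $[n]$ with adjacency matrix $(F_{uv})$. A regular coloring cannot detect the part of $F$ which is explained by its degrees, so we remove this part. The \emph{centered matrix} $A$ of $F$ has zero diagonal and
\[
A_{uv}=F_{uv}-h_u-h_v\quad(u\ne v),\qquad\text{where}\quad h_u=\frac{\deg u}{n-2}-\frac{e(F)}{(n-1)(n-2)}.
\]
Each row $A_u$ sums to zero. We have $A=0$ only for the empty graph, the spanning star and their complements. These have $t(F)=O(1)$, and we exclude them as guests. Put $\rho(u,w)=\|A_u-A_w\|_2^2$. If $\Delta(F)\le n/4$, this is $|N(u)\triangle N(w)|$ up to a constant factor and an additive constant. All logarithms are natural.

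\begin{definition}[neighborhood entropy]\label{def:entropy}
For $j\ge0$ and $M\ge2$, let
\[
\Psi_j(u)=-\log\Big(\frac1n\sum_{w}e^{-4^{-j}\rho(u,w)}\Big),\qquad
\Gamma_M(F)=\sum_u\sum_{j\ge0}2^j\min\{\Psi_j(u),\log M\}.
\]
We write $\Gamma(F)=\Gamma_n(F)$. As $\Psi_j(u)\le\log n$, this is the untruncated sum.
\end{definition}

Informally, $ne^{-\Psi_j(u)}$ is a weighted count of the vertices whose neighborhood differs from that of $u$ in about $4^j$ places or fewer. We also need the following cut parameters.

\begin{definition}[cut parameters]
Let $\beta(F)=\max_{x,y\in\{\pm1\}^n}x^TAy$ and $\sigma(F)=\sum_u\|A_u\|_2$. For an integer $2\le M\le n$, let
\[
\beta_M(F)=\max_{\cS}\sum_v\max_{S\in\cS}\Big|\sum_{u\in S}A_{uv}\Big|,
\]
where $\cS$ ranges over families of disjoint vertex sets of size at most $n/M$ each.
\end{definition}

We write $x\lesssim y$ if $x\le Cy$ for an absolute constant $C$, and $x\asymp y$ if $x\lesssim y\lesssim x$. Throughout, $n$ is sufficiently large. Khintchine's inequality gives $\beta(F)\gtrsim\sigma(F)$, which is the trivial lower bound mentioned in the abstract. Our main result is the following.

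\begin{theorem}\label{thm:general}
Every $n$-vertex graph $F$ satisfies
\[
\max_{2\le M\le n}\min\{\beta_M(F),\Gamma_M(F)\}\ \lesssim\ t(F)\ \lesssim\ \min\{\beta(F),\Gamma(F)\}.
\]
In particular, $t(F)\gtrsim\Gamma_L(F)\gtrsim\sigma(F)$, where $L=2+\beta(F)/\sigma(F)$.
\end{theorem}

The two upper bounds come from nearly regular versions of the complete bipartite coloring and of the random coloring. In the latter, the expected discrepancy of $F$ is in fact $\Theta(\Gamma(F))$. The next theorem says that outside a subpolynomial range of $L$, one of these two colorings is optimal up to a constant factor.

\begin{theorem}\label{thm:tight}
For every $\eps>0$, we have $t(F)=\Theta_\eps(\min\{\beta(F),\Gamma(F)\})$ in each of the following cases.
\begin{enumerate}
\item $\beta(F)\ge n^\eps\sigma(F)$. This holds whenever $\beta(F)\ge n^{3/2+\eps}$.
\item $V(F)$ has a partition into sets of size at most $n^{1-\eps}$, with at least $\eps e(F)$ edges inside the parts.
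\item $\beta(F)\le\sigma(F)/\eps$.
\end{enumerate}
In the first two cases $t(F)=\Theta_\eps(\Gamma(F))$, and if moreover $\Delta(F)\le n^{1-\eps}$, then
\[
t(F)=\Theta_\eps\Big(\sum_v\min\big\{\deg v,\sqrt{\deg v\cdot\log n}\big\}\Big).
\]
\end{theorem}

Item 1 covers all dense graphs except the very quasirandom ones. Item 2 covers every graph $H$ on at most $n^{1-\eps}$ vertices, every $H$-factor for such $H$, and the $k$th power of a Hamilton cycle for $k\le n^{1-\eps}$. Item 3 covers regular spectral expanders with second eigenvalue $O(\sqrt d)$ and $d\le n/2$. As an example, a $K_k$-factor has $t(F)\asymp n\min\{k,\sqrt{k\log(n/k)}\}$ uniformly for $2\le k\le n/2$. For fixed $k$, the asymptotic constant was found in \cite{CGK}.

Next, let $t(\eps,\delta,n)$ be the minimum of $t(F)$ over $n$-vertex graphs with maximum degree at most $(1-\eps)n$ and minimum degree at least $\delta$. Problem 4.1 of \cite{CGK} asks for this function.

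\begin{theorem}\label{thm:mindeg}
Let $1\le\delta\le n/5$ and $2\le\eps n\le n/5$. Put $a=\min\{\delta,\eps n\}$ and $b=\max\{\delta,\eps n\}$. Then
\[
t(\eps,\delta,n)\asymp b\cdot\min\big\{a,\sqrt{a\log(n/b)}\big\}.
\]
\end{theorem}

Thus for $\delta\le\eps n$ the answer is $\eps n\min\{\delta,\sqrt{\delta\log(1/\eps)}\}$. The case $\delta=1$ is the first theorem of \cite{CGK} quoted above.

We turn to extremal colorings. Call a coloring an \emph{$m$-blow-up} if the vertices can be split into at most $m$ parts so that the color of an edge depends only on the parts containing its ends.

\begin{theorem}\label{thm:stability}
For all $\lambda\ge1$ and $0<\delta<1$ there is $m=\exp(O(\lambda^2/\delta^4))$ with the following property. If $F$ is $d$-regular with $m\le d\le n/m$, and $\disc(F,f)\le\lambda n\sqrt d$, then $f$ can be made an $m$-blow-up by recoloring at most $\delta n^2$ edges.
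\end{theorem}

All balanced blow-ups do occur. Indeed, the sign matrix of an $m$-blow-up (with the natural diagonal) has rank at most $m$, hence trace norm at most $\sqrt m\,n$. So if its colors sum to $O(n^2/\sqrt d)$, then every $(n,d,O(\sqrt d))$-graph has discrepancy $O(\sqrt{md}\,n)$ in it.

We do not determine $t(F)$ up to a constant factor for all $F$. In the remaining range, Theorem \ref{thm:general} determines it within a factor $O(\sqrt{\log n/\log\log n})$. Our last result gives two obstacles to doing better.

\begin{theorem}\label{thm:window}
\begin{enumerate}
\item Let $n$ be a power of $2$ and $2\le L\le n^{1/10}$. There are $n$-vertex graphs $F_1,F_2$, both having $\beta\asymp Ln^{3/2}$ and $\Gamma_M\asymp n^{3/2}\sqrt{\log M}$ for all $2\le M\le n$, such that
\[
t(F_1)\asymp\Gamma_L(F_1)\qquad\text{and}\qquad t(F_2)\asymp\min\{\beta(F_2),\Gamma(F_2)\}.
\]
\item Assuming the Small-Set Expansion Hypothesis \cite{RS} and $\mathrm{NP}\not\subseteq\mathrm{BPP}$, no randomized polynomial-time algorithm approximates $t(F)$ within a constant factor.
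\end{enumerate}
\end{theorem}

In contrast, $\Gamma(F)$ is explicit and $\beta(F)$ can be approximated efficiently within a constant factor \cite{AN}. Item 1 also shows that for some guests, both the bipartite and the random coloring are far from optimal.

\section{Proof of Theorem \ref{thm:general}}

We begin with an outline of the lower bound. A switching argument lets us map the rows and the columns of $A$ into the host independently, and even fractionally (Lemma \ref{lem:switch}). If many host vertices have many near-twins, we place small subsets of $F$ on clusters of near-twins and gain $\beta_M(F)$. Otherwise, we map the columns at random and choose the best fractional assignment of the rows, after subtracting a penalty for its mutual information at each scale. If the optimal assignment pays a large penalty, then its value is large. If the penalty is small, then the assignment is spread over many 4-cycles. Rerouting mass along these cycles shows that the optimum is sensitive to a transposition of two columns, and this again forces a large value. This is our main lemma, Lemma \ref{lem:main}.

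Several ingredients have precedents. Switching pairs of vertices is the method of \cite{BS,CGK}. The parameter $\Gamma$ is modeled on Talagrand's majorizing measure theorem \cite{Tal}, and specifically on its information-theoretic forms due to Liu \cite{Liu1,Liu2}, Zadik \cite{Zadik}, and Liu and Zadik \cite{LZ}. Those results concern Gaussian or Bernoulli noise, whereas here both graphs are arbitrary and the only randomness is one permutation. The use of a random transposition follows Stein's method of exchangeable pairs \cite{Stein}, and the 4-cycles are sampled as in entropy proofs of cases of Sidorenko's conjecture \cite{Sze}.

\subsection{Preliminaries}

For matrices, $\|\cdot\|_1$ and $\|\cdot\|_2$ are entrywise norms. We omit the argument $F$ when it is clear. Note that $-1\le h_u\le3/2$ and $|A_{uv}|\le3$. The matrix $A$ is the orthogonal projection of $(F_{uv})$ onto the symmetric matrices with zero diagonal and zero row sums. Hence $\|A\|_2^2\le2e(F)$, $\sigma\le n^{3/2}$, and complementing $F$ changes the sign of $A$.

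For distinct $u,u',v,v'$, put $\nabla A=A_{uv}-A_{uv'}-A_{u'v}+A_{u'v'}$. The terms $h$ cancel, so $\nabla A$ is the same expression in the entries $F_{uv}$, and is an integer. Averaging over $u',v'$ with $u,v$ fixed gives
\begin{equation}\label{eq:nabla}
\E\,\nabla A=\Big(1+\frac2{n-2}+\frac2{(n-2)(n-3)}\Big)A_{uv}=\frac{n-1}{n-3}A_{uv}.
\end{equation}
In particular, $A\ne0$ implies $\sigma\ge1/4$.

For $u\ne w$, let $z_v=F_{uv}-F_{wv}$ for $v\ne u,w$. The mean of $z$ is $\bar z=h_u-h_w$, and so
\begin{equation}\label{eq:rho}
\rho(u,w)-2A_{uw}^2=\sum_v(z_v-\bar z)^2=\frac1{2(n-2)}\sum_{v,v'}(z_v-z_{v'})^2 .
\end{equation}
As $z$ is integral, $\rho(u,w)\ge1/2$ unless $z$ is constant. Moreover, $\sum_v|z_v-\bar z|\le\frac1{n-2}\sum_{v,v'}(z_v-z_{v'})^2$, whence
\begin{equation}\label{eq:l1}
\|A_u-A_w\|_1\le2\rho(u,w)+2|A_{uw}|.
\end{equation}

Put $\varphi_M(r)=\min\{r,\sqrt{r\log M}\}$, a concave increasing function of $r$. For $M\ge2$ and $r\ge0$,
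\begin{equation}\label{eq:elem}
\sum_{j\ge0}2^j\min\{4^{-j}r,\log M\}\asymp\varphi_M(r),\qquad
-\log\Big(\frac1M+\Big(1-\frac1M\Big)e^{-r}\Big)\ge\frac13\min\{r,\log M\}.
\end{equation}
The second bound follows from concavity in $r$ and the value at $r=\log M$. Finally, if $Z\ge0$ is a random variable and $\psi=-\log\E e^{-Z}$, then
\begin{equation}\label{eq:psi}
\E\min\{Z,1\}\le2\E(1-e^{-Z})\le2\psi .
\end{equation}

\begin{lemma}\label{lem:basic}
The following hold for $M\ge2$ (with $M\le n$ an integer whenever $\beta_M$ appears).
\begin{enumerate}
\item $\Gamma_M\lesssim\frac1n\sum_{u,w}\varphi_M(\rho(u,w))$. In particular, $\Gamma\lesssim e(F)$.
\item If $\rho(u,w)\ge r$ for all but at most $n/M$ vertices $w$, then $u$ contributes $\Omega(\varphi_M(r))$ to $\Gamma_M$.
\item $\Gamma_{M'}\lesssim\sqrt{\log M'/\log M}\cdot\Gamma_M$ for $M'\ge M$.
\item $\Gamma_2\asymp\sigma\lesssim\beta\le4M\beta_M$.
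\item If $\cS$ is a partition into sets of size at most $n/M$, then $\beta,\beta_M\ge\sum_{S\in\cS}\one_S^TA\one_S$.
\item $\Gamma\lesssim\sum_v\varphi_n(\deg v)$. If $\Delta(F)\le n/(4M)$, then $\Gamma_M\gtrsim\sum_v\varphi_M(\deg v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Item 1, by \eqref{eq:elem} it suffices to show that $\min\{\psi,\ell\}\le5y$, where $Z,\psi$ are as in \eqref{eq:psi}, $\ell\ge\log2$ and $y=\E\min\{Z,\ell\}$. We may assume $y\le\ell/2$, so $p:=\Prob[Z\ge\ell]\le y/\ell\le1/2$. Jensen's inequality gives $\E e^{-Z}\ge(1-p)e^{-y/(1-p)}$, and hence $\psi\le2p+2y\le5y$. For the second assertion, use $\frac1n\sum_{u,w}\rho(u,w)=2\|A\|_2^2$. Item 2 is immediate from \eqref{eq:elem}.

Jensen's inequality also gives $\Psi_j(u)\le4^k\Psi_{j+k}(u)$. So if $\log M'\le4^k\log M$, then shifting the index $j$ gives $\Gamma_{M'}\le2^k\Gamma_M$. This proves Item 3.

Item 1 gives $\Gamma_2\lesssim\sigma$, and \eqref{eq:elem}, \eqref{eq:psi} give $\Gamma_2\gtrsim\frac1n\sum_{u,w}\varphi_2(\rho(u,w))$. As the rows of $A$ add up to the zero vector, $\sigma\le\frac1n\sum_{u,w}\sqrt{\rho(u,w)}$. Pairs with constant $z$ contribute at most $\frac{\sqrt2}n\|A\|_1\le\sqrt{2/n}\,\sigma$ to this sum. For the other pairs, $\sqrt\rho\lesssim\varphi_2(\rho)$. Hence $\sigma\lesssim\Gamma_2$. Khintchine's inequality gives $\beta\ge\E_y\|Ay\|_1\gtrsim\sigma$. Also $\beta=2\|A\one_S\|_1$ for some set $S$, and $S$ splits into at most $2M$ sets of size at most $n/M$. This proves Item 4. In Item 5, the bound for $\beta_M$ is clear. For $\beta$, take $x=y$ constant on each part, with independent random signs.

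By \eqref{eq:rho}, $\rho(u,w)\le\deg u+\deg w+2A_{uw}^2$. Since $\frac1n\|A\|_2^2\le\frac{2e(F)}n\le\sum_v\varphi_n(\deg v)$, Item 1 gives the first part of Item 6. For the second, let $\deg u\ge1$. All but at most $4\Delta(F)$ vertices $w$ lie outside $N(u)\cup\{u\}$ and have fewer than $\frac12\deg u$ neighbors in $N(u)$. For such $w$, the vector $z$ has at least $\frac12\deg u$ ones and at least $n/2$ zeros. So $\rho(u,w)\ge\frac14\deg u$, and Item 2 applies.
\end{proof}

\begin{lemma}\label{lem:dense}
If the density of an $n$-vertex graph lies in $[\theta,1-\theta]$, then its centered matrix satisfies $\|A\|_2^2=\Omega_\theta(n^2)$.
\end{lemma}

\begin{proof}
With probability $\Omega_\theta(1)$, eight distinct random vertices span two edges and two non-edges, all four disjoint. It suffices to show that then two of the eight have $|A_{uv}|\ge1/6$. Suppose not. The edges supply distinct vertices $p,q$ with $h_p,h_q>5/12$, and $h_p+h_q<7/6$ gives $h_p<3/4$. The non-edges supply distinct $r,s$ with $h_r,h_s<1/12$, and $h_r+h_s>-1/6$ gives $h_r>-1/4$. So $1/6<h_p+h_r<5/6$, and $|A_{pr}|>1/6$.
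\end{proof}

The next lemma turns entropy into partitions, and is used for both bounds in Theorem \ref{thm:general}. Given vectors $a_1,\dots,a_m$, put $\rho(i,k)=\|a_i-a_k\|_2^2$, and define $\Psi_j(i)$ as in Definition \ref{def:entropy} with $m$ in place of $n$. Let $U$ be uniform on $[m]$, and put
\[
\bar\Psi_j=\E\Psi_j(U),\qquad\gamma=\sum_{j\ge0}2^j\bar\Psi_j .
\]
For a partition $\cQ$ of $[m]$, let $H(\cQ)$ be the Shannon entropy of the cell $Q$ containing $U$, and let $D(\cQ)=\E\|a_U-\E[a_U\mid Q]\|_2^2$.

\begin{lemma}\label{lem:partitions}
There are partitions $\cQ_0,\cQ_1,\dots$ of $[m]$, each refining the next and all but finitely many trivial, such that $\sum_j2^jH(\cQ_j)\le8\gamma$ and $\sum_j2^{-j}D(\cQ_j)\le36\gamma$.
\end{lemma}

\begin{proof}
Fix $j$, and write $Z_{ik}=4^{-j}\rho(i,k)$ and $\psi_i=\Psi_j(i)$. Let $I_i=\{k:Z_{ik}\le\psi_i+1\}$ and $p_i=|I_i|/m$. From $e^{-\psi_i}\le p_i+e^{-\psi_i-1}$ we get $p_i\ge e^{-\psi_i}/2$, and from \eqref{eq:psi} we get $p_i\ge1-2\psi_i$. Together these give $\log(1/p_i)\le4\psi_i$.

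Go over $[m]$ in increasing order of $\psi_i$, and declare $i$ a center if $I_i$ is disjoint from the sets $I_k$ of all earlier centers. Let $c(i)$ be the first center whose set meets $I_i$; then $\psi_{c(i)}\le\psi_i$. Let $\mathcal P_j$ be the partition into the fibers of $c$. The values $p_k$ of the centers sum to at most $1$, so
\[
H(\mathcal P_j)\le\E\log(1/p_{c(U)})\le4\bar\Psi_j .
\]
If $\psi_i\ge1/8$, the triangle inequality gives $Z_{i,c(i)}\le4(\psi_i+1)\le36\psi_i$. If $\psi_i<1/8$, then $c(i)$ is the very first center, and $I_i\cap I_{c(i)}$ has more than $m/2$ elements. By \eqref{eq:psi}, $\frac1m\sum_{k\in I_i}Z_{ik}\le3\psi_i$, and likewise for $c(i)$. Averaging $Z_{i,c(i)}\le2Z_{ik}+2Z_{c(i),k}$ over the intersection gives $Z_{i,c(i)}\le24\psi_i$. Hence $D(\mathcal P_j)\le36\cdot4^j\bar\Psi_j$, and $\mathcal P_j$ is trivial for large $j$.

Let $\cQ_j$ be the common refinement of all $\mathcal P_k$ with $k\ge j$. Then $D(\cQ_j)\le D(\mathcal P_j)$ and $H(\cQ_j)\le\sum_{k\ge j}4\bar\Psi_k$, and the lemma follows.
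\end{proof}

\subsection{Discrepancy through switchings}

Given a coloring $f$, let $B$ be the centered matrix of the graph of edges of color $1$. Call a real $n\times n$ matrix \emph{admissible} if each of its rows and columns has $\ell_1$-norm at most $1$. Put
\[
N(A,B)=\max_{P,Q\text{ admissible}}\ \sum_{u,v,x,y}A_{uv}P_{ux}Q_{vy}B_{xy}.
\]

\begin{lemma}\label{lem:switch}
$\disc(F,f)\gtrsim N(A,B)$.
\end{lemma}

\begin{proof}
The positive and negative parts of an admissible matrix are convex combinations of partial permutation matrices. So there are partial injections $\phi,\phi'$ from $[n]$ to $[n]$ for which $\Sigma=\sum A_{uv}B_{\phi(u)\phi'(v)}$ satisfies $|\Sigma|\ge N(A,B)/4$.

Let $k=\lfloor n/4\rfloor$. Choose uniformly at random $2k$ disjoint ordered pairs of vertices of $F$, of which $k$ are called left and $k$ right. Independently, do the same in $K_n$. A left pair $(u,u')$ of $F$ is \emph{active} if $\phi(u)$ is defined and is the first vertex of a left pair $(x,x')$ of $K_n$. Define active right pairs $(v,v')$, with corresponding pairs $(y,y')$, using $\phi'$.

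Take an embedding of $F$ which maps each active pair, in order, onto its corresponding pair. For $s,s'\in\{\pm1\}$, switch all active left pairs if $s=-1$, switch all active right pairs if $s'=-1$, and let $w(s,s')$ be the sum of the colors on the resulting copy. Only edges between an active left pair and an active right pair survive in the alternating sum, and
\[
\sum_{s,s'}ss'w(s,s')=2\sum\nabla A(u,u';v,v')\cdot\nabla B(x,x';y,y'),
\]
where the right-hand sum is over all choices of an active left pair and an active right pair. Fix $u\ne v$ with $\phi(u)\ne\phi'(v)$; all other terms of $\Sigma$ vanish. The probability that $u,v$ begin such pairs is $(k^2/(n(n-1)))^2$. Conditioned on this, $(u',v')$ and $(x',y')$ are independent and uniform. By \eqref{eq:nabla}, the alternating sum has expectation $\Theta(1)\cdot\Sigma$. Its absolute value is always at most $4\,\disc(F,f)$.
\end{proof}

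\subsection{The main lemma}

\begin{lemma}\label{lem:main}
Let $M\ge M_0:=5120$, let $0<\eta\le1$, and let $\emptyset\ne X_0\subseteq[n]$. Call $x,x'$ \emph{close} if $\|B_x-B_{x'}\|_2^2<\eta n$. Suppose that every $x\in X_0$ is close to at most $|X_0|/M$ elements of $X_0$. Then
\[
N(A,B)\gtrsim\eta\,\frac{|X_0|}n\,\Gamma_M(F).
\]
\end{lemma}

\begin{proof}
Let $m=\lfloor(M/80)^{1/3}\rfloor\ge4$. Sample vertices $u_1,\dots,u_m$ of $F$ uniformly and independently, and put $a_i=A_{u_i}$. Jensen's inequality and \eqref{eq:elem} show that, given $u_i=u$, the expectation of $\Psi_j(i)$ is at least $\frac13\min\{\Psi_j(u),\log m\}$. Therefore
\begin{equation}\label{eq:sample}
\E\gamma\gtrsim\Gamma_m(F)/n\gtrsim\Gamma_M(F)/n .
\end{equation}

For now, fix the sample. Take the partitions $\cQ_j$ from Lemma \ref{lem:partitions}, and let $\cQ_j$ be the partition into singletons for $j<0$. A \emph{coupling} is a law $\pi$ of a pair $(U,X)$ with $U$ uniform on $[m]$ and $X$ uniform on $X_0$. Let $Q_j$ be the cell of $\cQ_j$ containing $U$, and define the penalty
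\[
\Omega(\pi)=\sum_{j\ge0}2^j\,I(Q_{j-10};X),
\]
where $I$ is mutual information.

For a coupling $\pi$ and $j\ge0$, we extend $(U,X)$ to a random 4-cycle. First, let $U'$ be a conditionally independent copy of $U$ given $(X,Q_{j+10})$. Then let $X'$ be a conditionally independent copy of $X$ given $(U,U')$. The law of $(U,U',X,X')$ is invariant under exchanging $U$ with $U'$, and also under exchanging $X$ with $X'$. Put
\[
G_j(\pi)=\E\big[\rho(U,U')\,\one_{X,X'\text{ are not close}}\big].
\]

\begin{claim}\label{claim:spread}
Every coupling satisfies $\Omega(\pi)+2\sum_{j\ge0}2^{-j}G_j(\pi)\ge\gamma/4$.
\end{claim}

\begin{proof}
Fix $j$. Write $Z_{ik}=4^{-j}\rho(i,k)$, $Z^*_{ik}=\min\{Z_{ik},2\log m\}$ and $\psi_i=\Psi_j(i)$. Since $e^{-\psi_i}\ge1/m$, \eqref{eq:psi} gives
\[
\frac1m\sum_ke^{-Z^*_{ik}}\le e^{-\psi_i}+\frac{2\psi_i}{m^2}\le e^{-\psi_i}\Big(1+\frac{2\psi_i}m\Big)\le e^{-\psi_i/2}.
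\]
Let $\tilde U$ be a fresh uniformly random element of $Q_{j-10}$. Both $\tilde U$ and $U'$ are uniform on $[m]$. Recall the Gibbs inequality $D_{\mathrm{KL}}(\nu\|\mu)+\E_\nu Z\ge-\log\E_\mu e^{-Z}$. Applying it to the law of $U'$ given $\tilde U=i$, and averaging over $i$, we get
\begin{equation}\label{eq:gibbs}
\bar\Psi_j/2\le I(\tilde U;U')+\E Z^*_{\tilde UU'}.
\end{equation}
The variables $\tilde U$, $Q_{j-10}$, $(X,Q_{j+10})$, $U'$ form a Markov chain, so
\[
I(\tilde U;U')\le I(Q_{j-10};X)+H(\cQ_{j+10}).
\]
Also $Z^*_{\tilde UU'}\le2Z_{\tilde UU}+2Z^*_{UU'}$, and $\E Z_{\tilde UU}=2\cdot4^{-j}D(\cQ_{j-10})$. For any $i,k$, conditional independence gives
\[
\Prob[U=i,\,U'=k,\,X,X'\text{ close}]=\sum_x\Prob[X=x\mid U=i,U'=k]\cdot\Prob[U=i,\,U'=k,\,x,X'\text{ close}],
\]
which is at most $1/M$, because $X'$ is uniform on $X_0$. Using \eqref{eq:psi} again,
\[
\E Z^*_{UU'}\le4^{-j}G_j+\frac1M\sum_{i,k}Z^*_{ik}\le4^{-j}G_j+\frac{4m^2\log m}M\bar\Psi_j\le4^{-j}G_j+\frac{\bar\Psi_j}{20}.
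\]
Substitute these estimates into \eqref{eq:gibbs}, multiply by $2^j$, and sum over $j$. By Lemma \ref{lem:partitions},
\[
\frac\gamma2\le\Omega(\pi)+2^{-10}(8+4\cdot36)\gamma+2\sum_j2^{-j}G_j+\frac\gamma{10},
\]
and the claim follows.
\end{proof}

For a permutation $\tau$ of $[n]$, put
\[
c_\tau(i,x)=\sum_va_i(v)B_{x\tau(v)},\qquad V(\tau)=\max_\pi\big(\E_\pi c_\tau-\Omega(\pi)\big),
\]
and fix a maximizing coupling $\pi_\tau$. Let $W=\E_\tau\E_{\pi_\tau}c_\tau$, where $\tau$ is uniformly random. The independent coupling has no penalty, and $\E_\tau c_\tau=0$. Hence $\E_\tau V(\tau)\ge0$, that is,
\begin{equation}\label{eq:penalty}
W\ge\E_\tau\Omega(\pi_\tau).
\end{equation}

\begin{claim}\label{claim:stein}
$W\gtrsim\eta\,\E_\tau\sum_{j\ge0}2^{-j}G_j(\pi_\tau)$.
\end{claim}

\begin{proof}
Fix $\tau$ and $v,w\in[n]$, and write $\pi=\pi_\tau$. Let $\tau'$ be obtained from $\tau$ by exchanging its values at $v$ and $w$. Then $c_{\tau'}=c_\tau-g$, where
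\[
g(i,x)=g_{vw}(i,x)=\big(a_i(v)-a_i(w)\big)\big(B_{x\tau(v)}-B_{x\tau(w)}\big).
\]
Suppose that $\xi=\xi(U,X)$ satisfies $|\xi|\le1$ and $\E_\pi[\xi\mid U]=\E_\pi[\xi\mid X]=0$. Then $\pi^\pm=(1\pm\xi)\pi$ are couplings. Using $\pi^-$ as a candidate for $V(\tau')$ and $\pi^+$ as a candidate for $V(\tau)$, and adding the two inequalities, we get
\begin{equation}\label{eq:twosided}
\E_\pi g\ge V(\tau)-V(\tau')+\E_\pi[\xi g]-\big(\Omega(\pi^+)+\Omega(\pi^-)-2\Omega(\pi)\big).
\end{equation}
Put $\bar\xi_k=\E_\pi[\xi\mid Q_{k-10},X]$. Under $\pi^\pm$, the law of $(Q_{k-10},X)$ is multiplied by $1\pm\bar\xi_k$, and its marginals do not change. As $(1+s)\log(1+s)+(1-s)\log(1-s)\le2s^2$,
\begin{equation}\label{eq:second}
\Omega(\pi^+)+\Omega(\pi^-)-2\Omega(\pi)\le2\sum_{k\ge0}2^k\,\E_\pi\bar\xi_k^2 .
\end{equation}

We now choose $\xi$. For the 4-cycle of level $j$, let
\[
Y_j=g(U,X)-g(U',X)-g(U,X')+g(U',X'),\qquad\xi_j=\E[Y_j\mid U,X].
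\]
Then $|Y_j|\le144$, and $Y_j$ changes sign under each of the two exchanges. Since $U$ and $U'$ lie in the same cell of $\cQ_{j+10}$, it follows that
\[
\E[\xi_j\mid U]=0,\qquad\E[\xi_j\mid Q_{j+10},X]=0,\qquad\E[\xi_jg]=\tfrac14\E Y_j^2,\qquad\E\xi_j^2\le\E Y_j^2 .
\]
Take $\xi=\kappa\sum_{j\ge0}2^{-j}\xi_j$, where $\kappa\le1/288$ is a small absolute constant. Only the terms with $j>k-20$ contribute to $\bar\xi_k$. By the Cauchy--Schwarz inequality,
\[
\E\bar\xi_k^2\le\kappa^2\Big(\sum_{j>k-20}2^{-j/2}\Big)\Big(\sum_{j>k-20}2^{-3j/2}\E Y_j^2\Big)\lesssim\kappa^22^{-k/2}\sum_{j>k-20}2^{-3j/2}\E Y_j^2 .
\]
So the right-hand side of \eqref{eq:second} is $O(\kappa^2)\sum_j2^{-j}\E Y_j^2$, while $\E_\pi[\xi g]=\frac\kappa4\sum_j2^{-j}\E Y_j^2$. Now average \eqref{eq:twosided} over $\tau$. As $\tau'$ is also uniform, the terms $V(\tau)$ and $V(\tau')$ cancel. For small $\kappa$ we obtain
\begin{equation}\label{eq:gain}
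\E_\tau\E_{\pi_\tau}g_{vw}\ge\frac\kappa8\,\E_\tau\sum_j2^{-j}\E Y_j^2 .
\end{equation}

Finally, sum \eqref{eq:gain} over all $v,w$. The rows of $A$ and $B$ sum to zero, so $\sum_{v,w}g_{vw}=2nc_\tau$, and the left-hand side becomes $2nW$. On the right, the law of the 4-cycle does not depend on $v,w$. We have $Y_j=(p_v-p_w)(q_v-q_w)$, where $p=a_U-a_{U'}$ and $q_v=B_{X\tau(v)}-B_{X'\tau(v)}$. Both $p$ and $q$ sum to zero, so
\[
\sum_{v,w}(p_v-p_w)^2(q_v-q_w)^2=2n\sum_vp_v^2q_v^2+2\|p\|_2^2\|q\|_2^2+4\langle p,q\rangle^2 .
\]
If $X,X'$ are not close, this is at least $2\eta n\rho(U,U')$. The claim follows.
\end{proof}

Claims \ref{claim:spread} and \ref{claim:stein}, together with \eqref{eq:penalty}, give $W\gtrsim\eta\gamma$. Now let the sample be random again. For fixed $\tau$, put $P_{ux}=|X_0|\cdot\Prob[u_U=u,\,X=x]$, where the probability is over both the sample and $\pi_\tau$. As $u_U$ is uniform on $[n]$ and $X$ is uniform on $X_0$, the matrix $P$ is admissible. Taking $Q$ to be the permutation matrix of $\tau$, and averaging over $\tau$, we get $N(A,B)\ge|X_0|\,\E W$. By \eqref{eq:sample}, this proves the lemma.
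\end{proof}

\subsection{Setting up the colorings}\label{subsec:colorings}

Split $V(K_n)$ into blocks of size two, with one singleton block if $n$ is odd, and let $[x]$ be the block of $x$. Choose signs $\chi_x\in\{\pm1\}$ which are opposite on the two vertices of each block. For a symmetric $\{\pm1\}$-matrix $R$ indexed by the blocks, put $\tilde R_{xy}=\chi_x\chi_yR_{[x][y]}$. Let $f_R(xy)=\tilde R_{xy}$ if $[x]\ne[y]$, and color the edges inside the blocks alternately $1$ and $-1$. Then the vertex sums $r_x=\sum_{y\ne x}f_R(xy)$ satisfy $|r_x|\le2$, and the sum of all colors is $0$ or $\pm1$.

If $R$ is uniformly random, then $\langle E,\tilde R\rangle$ is a sum of independent signs with variance at most $8\|E\|_2^2$. So for every finite family $\mathcal T$ of matrices, the subgaussian maximal inequality gives
\begin{equation}\label{eq:max}
\E\max_{E\in\mathcal T}|\langle E,\tilde R\rangle|\lesssim\sqrt{\log(2|\mathcal T|)}\,\max_{E\in\mathcal T}\|E\|_2 .
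\end{equation}

\begin{lemma}\label{lem:upper}
If $R$ is the all-ones matrix, then $\disc(F,f_R)\lesssim\beta$. If $R$ is uniformly random, then $\E\,\disc(F,f_R)\asymp\Gamma$.
\end{lemma}

\begin{proof}
Under an embedding $\tau$, the colors on $F$ sum to $\frac12\sum_{u\ne v}A_{uv}f_R(\tau(u)\tau(v))+\sum_uh_ur_{\tau(u)}$. The mean of $h$ lies in $[0,1/2]$, so the second term is at most $1+\frac2n\sum_{u,w}|h_u-h_w|$ in absolute value. Consider the vector $z$ from \eqref{eq:rho}. If $z$ is not constant, then $|h_u-h_w|\le1\lesssim\|A_u\|_2+\|A_w\|_2$. If $z$ is a nonzero constant, then $|h_u-h_w|=1$, one of $u,w$ has degree at least $n-2$, and the other has degree at most $1$. There are at most $n$ such unordered pairs, since each is either the only non-edge at the former vertex or the only edge at the latter. So the second term is $O(\sigma+1)$. Replacing $f_R$ by $\tilde R$ in the first term changes it only on a matching, hence by $O(\sigma)$. Thus
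\begin{equation}\label{eq:reduce}
\disc(F,f_R)\le\max_\tau|\langle A^\tau,\tilde R\rangle|+O(\sigma+1),
\end{equation}
where $A^\tau$ is $A$ relabeled by $\tau$. As $1\lesssim\sigma\lesssim\beta$, the first assertion follows.

Let $R$ be random. Apply Lemma \ref{lem:partitions} to the $n$ rows of $A$, for which $\gamma=\Gamma/n$. Let $\Pi_j$ be the matrix which averages over the cells of $\cQ_j$, and put $A^{(j)}=\Pi_jA\Pi_j$. This vanishes once $\cQ_j$ is trivial. Since $A-A^{(j)}=(A-\Pi_jA)+\Pi_j(A-A\Pi_j)$ and $A$ is symmetric, we have $\|A-A^{(j)}\|_p\le2\|A-\Pi_jA\|_p$ for $p=1,2$. The $A^{(j)}$ are projections of $A$ onto nested subspaces, so
\[
\|A^{(j)}-A^{(j+1)}\|_2\le\|A-A^{(j+1)}\|_2\le2\sqrt{nD(\cQ_{j+1})}.
\]
The matrix $A^{(j)}-A^{(j+1)}$ has at most $e^{nH(\cQ_j)}$ distinct relabelings, and $nH(\cQ_j)\ge1$ if $\cQ_j$ is nontrivial. By \eqref{eq:max}, its contribution to the expectation of the maximum in \eqref{eq:reduce} is
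\[
O\Big(n\sqrt{H(\cQ_j)D(\cQ_{j+1})}\Big)=O(n)\big(2^jH(\cQ_j)+2^{-j}D(\cQ_{j+1})\big).
\]
These contributions sum to $O(\Gamma)$. The remainder $A-A^{(0)}$ contributes at most $2\|A-\Pi_0A\|_1$, which is $O(nD(\cQ_0)+\sigma)=O(\Gamma)$ by \eqref{eq:l1}.

For the reverse inequality, the Chernoff bound and \eqref{eq:rho} show that with high probability any two rows of $B$ are at squared distance $\Omega(n)$. Then Lemmas \ref{lem:switch} and \ref{lem:main} apply with $X_0=[n]$ and $M=n$.
\end{proof}

Inequality \eqref{eq:reduce} does not use $A\neq0$, so it also justifies our remark that $t(F)=O(1)$ when $A=0$.

\subsection{Putting it all together}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The upper bound follows from Lemma \ref{lem:upper}. For the lower bound, fix $M$ and a coloring $f$. If one color has density above $3/4$, then a random copy of $F$ shows that $\disc(F,f)\ge e(F)/2\gtrsim\Gamma$. So assume otherwise. By Lemma \ref{lem:dense}, there are absolute constants $\alpha,\eta>0$ and a set $X_1$ of at least $2\alpha n$ vertices with $\|B_x\|_2^2\ge4\eta n$.

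Put $M'=\max\{M,M_0\}$ and $s=\lceil\alpha n/M'\rceil$. As long as possible, remove from $X_1$ a \emph{cluster} of $s$ vertices, all close to one remaining vertex (in the sense of Lemma \ref{lem:main}). Let $X_0$ be the set which is left.

\paragraph{Case 1:} $|X_0|\ge\alpha n$. Each $x\in X_0$ is close to at most $s-1\le|X_0|/M'$ elements of $X_0$. Lemmas \ref{lem:switch} and \ref{lem:main} give $\disc(F,f)\gtrsim\Gamma_{M'}\ge\Gamma_M$.

\paragraph{Case 2:} $|X_0|<\alpha n$. Then there are $k\ge\alpha n/s$ clusters. Let $b_i$ be the average of the rows $B_x$ over the $i$th cluster. By the triangle inequality, $\|b_i\|_2^2\ge\eta n$. Let $\cS$ attain $\beta_M$. For each $v$, let $S_v\in\cS$ maximize $|\sum_{u\in S}A_{uv}|$, and let $\theta_v$ be the sign of this sum. Assign the sets $S\in\cS$ to clusters $i(S)$ one at a time, always using the least loaded cluster. Every cluster receives sets of total size at most $n/k+n/M\le Cs$, where $C\ge1$ is an absolute constant.

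Take independent random signs $\omega_S$. Put $P_{ux}=\omega_S/(Cs)$ if $u\in S$ and $x$ lies in cluster $i(S)$, and $P_{ux}=0$ otherwise. Put $Q_{vy}=\omega_{S_v}\theta_v\,b_{i(S_v)}(y)/(3n)$. Both matrices are admissible, and
\[
\E\sum_{u,v,x,y}A_{uv}P_{ux}Q_{vy}B_{xy}=\sum_v\Big|\sum_{u\in S_v}A_{uv}\Big|\cdot\frac{\|b_{i(S_v)}\|_2^2}{3Cn}\gtrsim\beta_M .
\]
By Lemma \ref{lem:switch}, $\disc(F,f)\gtrsim\beta_M$.

\medskip
For the last assertion, take $M=\lceil\sqrt L\rceil$, noting that $L\le2+\sqrt n$. Items 3 and 4 of Lemma \ref{lem:basic} give $\beta_M\gtrsim\beta/M\gtrsim\sqrt L\,\sigma\gtrsim\Gamma_M\gtrsim\Gamma_L\gtrsim\sigma$.
\end{proof}

\section{Proofs of Theorems \ref{thm:tight}, \ref{thm:mindeg} and \ref{thm:stability}}

\subsection{Constant-factor estimates}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
We may assume $\eps\le1/2$. In the first case, $t(F)\gtrsim\Gamma_L\ge\eps\Gamma$. In the third case, $t(F)\gtrsim\sigma\ge\eps\beta$. In the second case, let $\cS$ be the partition and $M=\lfloor n^\eps\rfloor$. Using $h_u\le\deg u/(n-2)$ and Lemma \ref{lem:basic},
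\[
\beta_M\ge\sum_{S\in\cS}\Big(2e(S)-2(|S|-1)\sum_{u\in S}h_u\Big)\ge\big(2\eps-O(n^{-\eps})\big)e(F)\gtrsim\eps\Gamma .
\]
Also $\Gamma_M\gtrsim\eps\Gamma$, so Theorem \ref{thm:general} applies. The degree formula follows from Item 6 of Lemma \ref{lem:basic} with $M=n^\eps/4$.
\end{proof}

Let us verify two claims from the introduction. For a $K_k$-factor, $\rho(u,w)\le2$ within a clique, and $k\le\rho(u,w)\le2k$ across cliques. Hence $\Gamma\asymp n\varphi_{n/k}(k)$. For $k\le\sqrt n$, Item 2 of Theorem \ref{thm:tight} applies. For $k>\sqrt n$, Item 1 applies, as $\beta\gtrsim nk$ and $\sigma\le n\sqrt k$. Next, for an arbitrary graph, Theorem \ref{thm:general} and Item 3 of Lemma \ref{lem:basic} give
\[
t(F)\gtrsim\max\big\{\beta/L,\ \Gamma\sqrt{\log L/\log n}\big\}.
\]
Comparing $L$ with $(\log n)^{1/4}$ gives the factor $O(\sqrt{\log n/\log\log n})$.

\subsection{Minimum degree}

\begin{proof}[Proof of Theorem \ref{thm:mindeg}]
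Put $T=b\,\varphi_{n/b}(a)$ and $s=\sqrt{bn}$. Since $\log(n/b)\le\sqrt{n/b}$, we have
\begin{equation}\label{eq:T}
T\le ab\qquad\text{and}\qquad T^2\le abs\le as^2 .
\end{equation}

For the upper bound, we may round $a$ and $b$ up to integers. Let $F$ be the disjoint union of $K_{a,b}$ and $K_{a,n-2a-b}$. Then $F$ or its complement satisfies the degree conditions, and their discrepancies in $f_R$ differ by at most $1$. Let $Z$ be the side of size $a$ of the second component. We can write $F_{uv}=\one_Z(u)+\one_Z(v)+E_{uv}$ for $u\ne v$, where $E$ has $O(ab)$ nonzero entries, all bounded, and each incident to one of the two sides of size $a$. In $f_R$, the first two terms contribute $O(a)$, as do the edges inside blocks. The matrix $E$ has $e^{O(b\log(n/b))}$ relabelings. So for random $R$, \eqref{eq:max} and the trivial bound $O(ab)$ give $t(F)\lesssim T$.

For the lower bound, let $F$ satisfy the degree conditions. As $t(F)\gtrsim\sigma$, we may assume that $\sigma\le cT$ for a small absolute constant $c$. Put $M=\lfloor n/s\rfloor\ge2$. We will show that $\Gamma_M,\beta_M\gtrsim T$. These parameters and $\sigma$ are invariant under complementation. So we may assume that $F$ has density at most $1/2$, and that each vertex has at least $k$ neighbors and $k'$ non-neighbors, where $\{k,k'\}=\{a/2,b/2\}$.

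Since $\|A\|_2^2\le3\sqrt n\,\sigma\le3cn^2$, Lemma \ref{lem:dense} shows that the density is at most $1/100$. Let $Z$ be the set of vertices of degree at least $n/10$; then $|Z|\le n/10$. Call a pair \emph{exceptional} if it is a non-edge meeting $Z$ or an edge avoiding $Z$. Such pairs have $|A_{uv}|\ge0.09$. Let $D_v$ be the number of exceptional pairs at $v$, and let $r_v=\|A_v\|_2^2$. Then $r_v\gtrsim D_v$ and $\sum_v\sqrt{D_v}\le12\sigma$. We have $D_v\ge k'$ on $Z$, and $D_v\ge k-|Z|$ outside $Z$. By \eqref{eq:T} and the choice of $c$, it follows that
\[
k/2\le|Z|\le s\le n/M .
\]
Moreover, $\sum_v\min\{D_v,a\}\ge ab/8$. If $k=b/2$, the vertices of $Z$ contribute this much. If $k=a/2$, fix $\lceil a/4\rceil$ vertices of $Z$ and count the non-edges at these vertices by their other ends.

We now bound $\Gamma_M$. Put $r=(\sigma/s)^2$. At most $s$ vertices have $r_w>r$. So if $r_v\ge4r$, then $\rho(v,w)\ge r_v/4$ for all but at most $n/M$ vertices $w$. By Item 2 of Lemma \ref{lem:basic} and concavity, such a vertex contributes $\Omega(\min\{r_v,a\}\varphi_M(a)/a)$ to $\Gamma_M$. The sum of $r_v$ over the other vertices is at most $2\sqrt r\,\sigma=2\sigma^2/s\le2c^2ab$. Hence $\Gamma_M\gtrsim b\,\varphi_M(a)\gtrsim T$.

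To bound $\beta_M$, we use the family $\{Z\}$. Let $x_v$ be the number of non-neighbors of $v$ in $Z\setminus\{v\}$, let $y_v$ be the number of its neighbors outside $Z$, and put $\theta=|Z|/(n-2)\le1/2$. Substituting $\deg v=|Z\setminus\{v\}|-x_v+y_v$ into $h_v$, we find a number $g$, independent of $v$, such that
\[
\sum_{u\in Z}A_{uv}=g-g_v+O(\one_Z(v)),\qquad\text{where}\quad g_v=(1-\theta)x_v+\theta y_v .
\]
We have $\sum_vg_v\ge|Z|k'/2\ge ab/16$. For $v\notin Z$ we have $g_v\le D_v$, so at least $n/2$ vertices satisfy $g_v\le\mu:=(30\sigma/n)^2$. Thus $\sum_v|g-g_v|$ is at least $\sum_vg_v-ng$, and also at least $\frac n2(g-\mu)$. Combining the two bounds gives $3\sum_v|g-g_v|\ge ab/16-n\mu$. By \eqref{eq:T}, $n\mu\le900c^2ab$ and $|Z|\le12\sigma\le12cab$. Hence $\beta_M\gtrsim ab\ge T$.
\end{proof}

\subsection{Stability}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Let $\eta=c\delta$, $M=\lceil\exp(C\lambda^2/\eta^4)\rceil$ and $m=\lceil5M/\eta^2\rceil$, where $c$ is a small and $C$ a large absolute constant. As long as possible, remove from $V(K_n)$ a cluster of $\lceil\eta n/M\rceil$ vertices, all close to one remaining vertex. Let $X_0$ be the set which is left. If $|X_0|\ge\eta n$, then Lemmas \ref{lem:switch}, \ref{lem:main} and \ref{lem:basic} give
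\[
\disc(F,f)\gtrsim\eta^2\Gamma_M(F)\gtrsim\eta^2n\sqrt{d\log M},
\]
a contradiction for large $C$. So $|X_0|<\eta n$.

Let $h_x$ now refer to the graph of edges of color $1$. Split each cluster into at most $4/\eta$ parts, on each of which $h_x$ varies by at most $\eta$. Together with $X_0$, this gives at most $m$ parts. If $x,x'$ lie in a common part other than $X_0$ and $f(xy)\ne f(x'y)$, then $|B_{xy}-B_{x'y}|\ge1/2$. As $\|B_x-B_{x'}\|_2^2\le4\eta n$, there are at most $16\eta n$ such $y$. Choose $x,y$ at random, and resample first $x$ and then $y$ within their parts. The color changes with probability $O(\eta)$. Hence giving each part, and each pair of parts, its majority color changes $O(\eta n^2)$ edges.
\end{proof}

\section{The intermediate range: Proof of Theorem \ref{thm:window}}

Both items use random graphs with a weak planted structure. Let $J$ be the all-ones matrix.

\begin{lemma}\label{lem:planted}
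Let $K$ be a positive semidefinite $n\times n$ matrix with zero row sums and entries in $[-\frac14,\frac14]$. Let $2\le m\le n/2$ be a power of $2$, and suppose that $\one_V^TK\one_V\le\kappa$ whenever $|V|\le n/m$. Let $F$ contain each pair $uv$ independently with probability $\frac12+K_{uv}$. Then with high probability:
\begin{enumerate}
\item $\Gamma_M(F)\asymp n^{3/2}\sqrt{\log M}$ for all $2\le M\le n$;
\item $\|A-K\|_\op\lesssim\sqrt n$;
\item $t(F)\lesssim m^{3/2}\kappa+n^{3/2}\sqrt{\log m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:rho} and the Chernoff bound, $\rho(u,w)\asymp n$ for all $u\ne w$. So Item 1 follows from Lemma \ref{lem:basic}. Let $E$ be the adjacency matrix minus its expectation, and let $\Pi=I-J/n$. Then $A=\Pi A\Pi=K+\Pi(E+D)\Pi$ for a diagonal matrix $D$ with bounded entries. The standard bound $\|E\|_\op\lesssim\sqrt n$ gives Item 2.

For Item 3, distribute the blocks of Section \ref{subsec:colorings} evenly among $m$ classes, and let $R$ be the corresponding blow-up of a symmetric Hadamard matrix of order $m$. The class and the sign $\chi_x$ divide the vertices into $2m$ types, each of size at most $n/m$. The matrix $\tilde R$ is a blow-up of a $2m\times2m$ matrix $\hat R$ with $\|\hat R\|_\op=2\sqrt m$. As $f_R$ is balanced, every copy of $F$ has color sum $\frac12\langle(K+E)^\tau,\tilde R\rangle+O(n)$. Hoeffding's inequality and a union bound over the $(2m)^n$ assignments of types give $|\langle E^\tau,\tilde R\rangle|\lesssim n^{3/2}\sqrt{\log m}$ for all $\tau$. If $V_1,\dots,V_{2m}$ are the preimages of the types, then the matrix $(\one_{V_i}^TK\one_{V_k})_{i,k}$ is positive semidefinite and has trace at most $2m\kappa$. Hence $|\langle K^\tau,\tilde R\rangle|\le2\sqrt m\cdot2m\kappa$.
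\end{proof}

\begin{proof}[Proof of Item 1 of Theorem \ref{thm:window}]
Let $\Pi_q$ average over the parts of a partition of $[n]$ into $q$ equal parts. Apply Lemma \ref{lem:planted} with $K=L\sqrt n\,(\Pi_q-J/n)$. For $F_1$ take $q=2$, and for $F_2$ take $q\asymp n^{1/4}$. In both cases $\sigma\asymp n^{3/2}$ and $\beta\le n\|A\|_\op\lesssim Ln^{3/2}$. By Item 5 of Lemma \ref{lem:basic}, $\beta,\beta_q\ge(L/2-O(1))n^{3/2}$. As $\beta\gtrsim\sigma$, we get $\beta\asymp Ln^{3/2}$. Theorem \ref{thm:general} now gives the claim for $F_2$ and the lower bound for $F_1$. For $F_1$ we may take $\kappa=Ln^{3/2}/m^2$, and choosing $m\asymp L^2$ gives $t(F_1)\lesssim n^{3/2}\sqrt{\log L}$.
\end{proof}

For Item 2 we use the following result of Raghavendra, Steurer and Tulsiani. In a weighted graph, let $(u,v)$ be a directed edge chosen with probability proportional to its weight, and let $\mu$ be the law of $u$.

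\begin{theorem}[{Follows from \cite[Theorem 3.5]{RST}}]\label{thm:RST}
Assume the Small-Set Expansion Hypothesis. For every sufficiently small $\eps>0$ there is $\delta_0>0$ such that for all $q\in\mathbb N$ and $\zeta>0$, it is NP-hard to distinguish the following two cases for a weighted graph.
\begin{description}
\item[Yes:] The vertices can be partitioned into $q$ sets $S$, each satisfying $\mu(S)=1/q$ and $\Prob[u\in S,v\notin S]\le2\eps\mu(S)$.
\item[No:] Every set $S$ with $\mu(S)\le\delta_0$ satisfies $\Prob[u\in S,v\notin S]\ge\mu(S)/2-\zeta$.
\end{description}
\end{theorem}

In \cite{RST}, the second case is stated with the expansion profile of the Gaussian graph of correlation $1-\eps/2$ in place of the factor $1/2$. This profile tends to $1$ as $\mu(S)\to0$, which gives $\delta_0$.

\begin{proof}[Proof of Item 2 of Theorem \ref{thm:window}]
Let $m$ be a large constant power of $2$, and put $T=\lceil16\log m\rceil$. Fix an absolute constant $\eps>0$ such that $(1-3\eps)^{2T}\ge m^{-1/8}$ for all $m\ge2$. Take an instance of Theorem \ref{thm:RST} on $N$ vertices, with $q=2\lceil e^m\rceil$ and $\zeta=m^{-2}$. We may assume that $N$ is large. Scale the weights to have total $N^4$, and round them up to integers. This changes all probabilities by $o(1)$, which we absorb by replacing $2\eps,\zeta,\delta_0$ with $3\eps,2\zeta,\delta_0/2$.

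Replace each vertex by $N^5$ times as many clones as its weighted degree, obtaining $n=(1+o(1))N^9$ vertices. Let $P$ be the walk which makes one lazy step in the weighted graph and then moves to a uniformly random clone of the vertex reached. The matrix $P$ is symmetric, doubly stochastic and positive semidefinite, and all its positive powers have entries at most $N^{-5}$. Sample $F$ as in Lemma \ref{lem:planted}, with
\[
K=m^{1/4}\sqrt n\,(P^{2T}-J/n).
\]

In the Yes case, the clone sets $S$ of the parts have size at most $2n/q$ and satisfy $\one_S^TP\one_S\ge(1-3\eps)|S|$. By the spectral theorem and Jensen's inequality, $\one_S^TP^{2T}\one_S\ge m^{-1/8}|S|$. Hence $\beta_{q/2}(F)\gtrsim m^{1/8}n^{3/2}$, by Item 2 of Lemma \ref{lem:planted}. Also $\Gamma_{q/2}(F)\gtrsim m^{1/2}n^{3/2}$. Theorem \ref{thm:general} gives $t(F)\gtrsim m^{1/8}n^{3/2}$.

In the No case we use the standard local Cheeger argument, with norms taken in $L^2(\mu)$. Let $g$ be a $[0,1]$-valued function on the weighted graph with mean at most $1/m$. Put $g_+=\max\{g-2/(\delta_0m),0\}$. Its support has measure at most $\delta_0/2$, and $\|g_+\|^2\ge\|g\|^2-O(m^{-2})$. Applying the No condition to the level sets of $g_+^2$, and then the Cauchy--Schwarz inequality, we get
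\[
\|g_+\|^2-4\zeta\le\E\big|g_+(u)^2-g_+(v)^2\big|\le2\|g_+\|\sqrt{\E(g(u)-g(v))^2}.
\]
Thus $\E(g(u)-g(v))^2\ge\|g\|^2/4-O(m^{-2})$, and so
\[
\|Pg\|^2\le\langle g,Pg\rangle=\|g\|^2-\tfrac14\E(g(u)-g(v))^2\le\tfrac{15}{16}\|g\|^2+O(m^{-2}).
\]
Iterating gives $\|P^Tg\|^2=O(m^{-2})$, where $P^T$ denotes the $T$th power. For $|V|\le n/m$, apply this to the average of $\one_V$ over clone classes. It follows that we may take $\kappa=O(m^{-7/4}n^{3/2})$ in Lemma \ref{lem:planted}, and hence $t(F)\lesssim n^{3/2}\sqrt{\log m}$.

The ratio between the two cases is $\Omega(m^{1/8}/\sqrt{\log m})$, which exceeds any given constant for a suitable $m$.
\end{proof}

\section{Concluding remarks}

We determined $t(F)$ up to a constant factor whenever $L=2+\beta(F)/\sigma(F)$ is bounded or polynomially large, and whenever a constant fraction of the edges of $F$ lie within polynomially small parts. The lower bound of Theorem \ref{thm:general} is also tight for both graphs in Item 1 of Theorem \ref{thm:window}. Item 2 of that theorem does not rule out that it is always tight, because we know no efficient way to approximate $\beta_M$.

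\begin{problem}
How large can the ratio between $t(F)$ and $\max_M\min\{\beta_M(F),\Gamma_M(F)\}$ be for an $n$-vertex graph $F$?
\end{problem}

It would also be interesting to know whether the factor $\sqrt{\log n/\log\log n}$ is the best possible for an efficiently computable estimate of $t(F)$. Finally, the proof of Lemma \ref{lem:main} uses only that $A$ and $B$ have bounded entries and zero row sums. It may therefore be useful for weighted graphs and for tournaments as well.

\end{document}
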